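\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Betti numbers of nilpotent affine Springer fibers in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcounter{numpart}
\newcounter{numpar}[numpart]
\renewcommand{\thenumpar}{\arabic{numpart}.\arabic{numpar}}
\newcommand{\Part}[1]{\refstepcounter{numpart}\subsection*{\thenumpart. #1}}
\newcommand{\Par}{\refstepcounter{numpar}\par\bigskip\noindent\textit{\thenumpar.}\ }
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1}\ \itshape}{\par\medskip}
\newenvironment{pf}{\par\noindent{\em Proof.}\ }{\hfill$\square$\par\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Fl}{{\mathcal F}\ell}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pos}{\mathrm{pos}}
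\newcommand{\col}{\mathrm{col}}
\newcommand{\arm}{\mathrm{arm}}
\newcommand{\leg}{\mathrm{leg}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\mass}{\mathrm{mass}}

\begin{document}
\maketitle

\begin{abstract}
The Springer fiber of a nilpotent endomorphism is the degree zero member of a family of projective varieties which exhaust its affine Springer fiber. We decompose all these varieties into cells, indexed by tableaux with integer entries, whose dimensions are inversion numbers. In degree zero this is a theorem of Fresse. We deduce a formula for the Betti numbers, and we match the cells with the terms of the Haglund--Haiman--Loehr formula for Macdonald polynomials.
\end{abstract}

\Part{Introduction}

\Par\label{setting}
Let $u$ be a nilpotent endomorphism of a complex vector space $V$ of dimension $n\geq1$. Put $\Oo=\C[[z]]$ and $K=\C((z))$, and fix an integer $m\geq1$. A {\em periodic flag} in $V((z))$ is a sequence $L=(L_i)_{i\in\Z}$ of $\Oo$-lattices such that $L_{i-1}\subset L_i$ and $zL_i=L_{i-m}$. Its {\em type} is $\alpha=(\alpha_1,\dots,\alpha_m)$, where $\alpha_i=\dim L_i/L_{i-1}$. Its {\em degree} is $\dim L_m/\Lambda-\dim V[[z]]/\Lambda$, where $\Lambda$ is any small enough lattice.

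The periodic flags of type $\alpha$ form an affine flag variety. Those which satisfy $uL_i\subset L_i$ for all $i$ form the {\em affine Springer fiber} of $u$, which is infinite dimensional for $n\geq 2$. We study its subsets
\[
\F_u^{d,\alpha}=\{L\mbox{ of type $\alpha$ and degree $d$}:\ V[[z]]\subset L_m,\ \ uL_i\subset L_i\ \ \forall i\}\qquad(d\geq0).
\]
Here $L_0,\dots,L_m$ lie between $zV[[z]]$ and $z^{-d}V[[z]]$, so $\F_u^{d,\alpha}$ is a projective variety. The part of degree $d$ of the affine Springer fiber is the increasing union of the varieties $z^k\F_u^{d+kn,\alpha}$. Every nilpotent $K$-linear endomorphism of $V((z))$ is conjugate to a constant one, so nothing is lost by taking $u$ constant.

For $d=0$ we have $L_m=V[[z]]$, and $\F_u^{0,\alpha}$ is the variety of $u$-stable partial flags of type $\alpha$ in $V$. For $\alpha=(1^n)$ it is the usual Springer fiber $\F_u$.

\Par
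By a cell decomposition of a variety we mean a finite partition into subvarieties isomorphic to affine spaces, which can be numbered so that every initial union is closed.

Degree zero is well understood. Cell decompositions were found by Spaltenstein \cite{Sp} and Shimomura \cite{Sh}. They were extended to Hessenberg varieties in \cite{Ty}, to Spaltenstein varieties in \cite{BO}, and to classical groups in \cite{DLP,F2}. Fresse \cite{F1} proved that $\F_u$ has a cell decomposition indexed by the row-standard tableaux, in which the codimension of a cell is an inversion number $n_\inv$ analogous to the Coxeter length. This is the theorem that we extend to all degrees.

In the affine setting, the pavings of Goresky, Kottwitz and MacPherson \cite{GKM} concern regular semisimple elements. By duality, $\F_u^{d,\alpha}$ is the reduced parabolic Quot scheme of the module $\bigoplus_p\Oo[y]/(y^{\lambda_p})$ over a nonreduced plane curve, where the $\lambda_p$ are the sizes of the Jordan blocks of $u$ (see \cite{KT} for parabolic Quot schemes of curves). The case $u=0$ is classical. For $m=1$ and one Jordan block we get the punctual Hilbert scheme of $y^n=0$, which is a union of cells of Ellingsrud and Str\o mme \cite{ES}; see also \cite{Lu}. For $m=1$ and blocks of equal size, a point count is part of a formula announced in \cite[\S11.1]{HJO}.

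For general $u$, Mellit \cite{Me} expressed the modified Macdonald polynomials as weighted counts of points of the affine Springer fiber. His proof counts bundles on a curve. He suggested \cite[\S1.5]{Me} looking for a matching between Schubert cells of the fiber and the terms of the formula of Haglund, Haiman and Loehr \cite{HHL}.

\Par\label{main}
Let $Y$ be the Young diagram with rows of lengths $\lambda_1\geq\dots\geq\lambda_r$, and let $\mu_1\geq\dots\geq\mu_s$ be the lengths of its columns. Write $b^-$ and $b^+$ for the left and right neighbors of a box $b$. Fix a basis $(e_b)_{b\in Y}$ of $V$ such that $ue_b=e_{b^-}$, and $ue_b=0$ in the first column.

Every map $\tau:Y\to\Z$ can be written uniquely as
\[
\tau(b)=\sigma(b)-m\kappa(b),\qquad \sigma(b)\in\{1,\dots,m\},\quad\kappa(b)\in\Z.
\]
Its {\em type} is given by $\alpha_i=\#\sigma^{-1}(i)$ and its {\em degree} is $\sum_b\kappa(b)$. These are the type and degree of the periodic flag $L^\tau$, where $L_i^\tau$ is generated over $\Oo$ by the vectors $z^le_b$ with $\tau(b)-lm\leq i$.

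Put $\tau^+(b)=\tau(b^+)$, or $\tau^+(b)=m$ if $b$ ends its row. We call $\tau$ a {\em periodic tableau} if $\tau(b)\leq\tau^+(b)$ for all $b$. Thus the rows weakly increase and the entries are at most $m$. The periodic tableaux of type $(1^n)$ and degree $0$ are the row-standard tableaux.

An {\em ordering rule} assigns to each column a total order of its boxes. This order may depend on the entries in the columns strictly to the right, and on no other entries. Reading the columns from left to right, we get a total order $\prec$ on $Y$. An {\em inversion} of $\tau$ is a triple $(a,b,x)\in Y\times Y\times\Z$ such that
\[
a\prec b,\qquad x\equiv\tau(a)\pmod m,\qquad \tau(b)<x\leq\tau^+(b).
\]
Let $\inv(\tau)$ be the number of inversions.

The simplest rules are the {\em row orders}: we fix any total order on the rows and use it in every column. For a row order, let $U\subset GL(V)$ be the group of automorphisms which send each $e_b$ into $e_b+\langle e_a:a\prec b\rangle$. In degree zero, the inversions for the order from top to bottom are the dimension pairs of \cite{Ty}, up to conventions.

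For example, take $m=3$, the order from top to bottom, and
\[
\tau=\begin{array}{|c|c|}\hline 0&1\\ \hline 2&\multicolumn{1}{c}{}\\ \cline{1-1}\end{array}\ .
\]
This tableau has type $(1,1,1)$ and degree $1$. If boxes are named by their entries, its inversions are $(0,2,3)$, $(0,1,3)$ and $(2,1,2)$.

\begin{stmt}{Theorem}
Fix $u$, $d$, $\alpha$ and an ordering rule. The variety $\F_u^{d,\alpha}$ has a cell decomposition $\F_u^{d,\alpha}=\bigsqcup_\tau C(\tau)$, indexed by the periodic tableaux of type $\alpha$ and degree $d$, with
\[\dim C(\tau)=\inv(\tau).\]
If the rule is a row order, one can take $C(\tau)=\F_u^{d,\alpha}\cap U(K)L^\tau$.
\end{stmt}

\begin{stmt}{Corollary}
The integral homology of $\F_u^{d,\alpha}$ is free and vanishes in odd degrees. The rank of $H_{2i}(\F_u^{d,\alpha},\Z)$ is the number of periodic tableaux of type $\alpha$ and degree $d$ with $i$ inversions.
\end{stmt}

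For $d=0$, $\alpha=(1^n)$ and a suitable rule, we have $\inv(\tau)=\dim\F_u-n_\inv(\tau)$ for every $\tau$ (Proposition \ref{fresse}). So the main theorem of \cite{F1} is a special case. For row orders we prove more: the condition $uL_i\subset L_i$ can be replaced by any periodic Hessenberg condition $uL_i\subset L_{h(i)}$ (Theorem \ref{general}).

\Par
The generating series over $d$ of the Poincar\'e polynomials is an explicit rational function (Proposition \ref{series}). When $Y$ is a rectangle, its numerator is a Macdonald polynomial (Corollary \ref{rectangle}).

For arbitrary $Y$, we count the points over $\Fq$ of the intersection of the affine Springer fiber with each orbit $U(K)L^\tau$, modulo the centralizer of $u$ in $U(K)$. The result is a term of the Haglund--Haiman--Loehr formula, multiplied by a term of a fixed product of geometric series (Theorem \ref{hhl}). This is a matching of the kind suggested by Mellit, with two differences: our Schubert cells are semi-infinite, and we divide by a different subgroup of the centralizer.

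\Par
The dependence on $u$ disappears as $d$ tends to infinity. For every reductive group, we show that the affine Springer fiber of a nilpotent element has the same integral homology as the affine flag variety (Theorem \ref{whole}). In type $A$, each homology group of $\F_u^{d,\alpha}$ reaches this limit for large $d$ (Corollary \ref{stable}).

Our cells grow under the inclusions $\F_u^{d,\alpha}\subset z\F_u^{d+n,\alpha}$. Hence they do not decompose the whole affine Springer fiber into finite dimensional cells, and we do not know whether this is possible.

\Par
Part 2 is combinatorial and reduces Theorem \ref{main} to row orders. Part 3 constructs the cells. Part 4 contains the applications.

We write $[P]$ for $1$ if the statement $P$ holds and for $0$ otherwise. Congruences are modulo $m$. For integers $t\leq t'$ and $i$ we put
\[
\langle t,t'\rangle_i=\#\{x\in\Z:\ t<x\leq t',\ x\equiv i\},
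\]
so that
\begin{equation}\label{invdef}
\inv(\tau)=\sum_{a\prec b}\langle\tau(b),\tau^+(b)\rangle_{\tau(a)}.
\end{equation}
All varieties carry their reduced structure.

\Part{Inversions of periodic tableaux}

\Par\label{column}
We begin with a single column. The {\em content} of a finite family of integers is the pair formed by their sum and the multiset of their residues modulo $m$. If $t=\sigma-m\kappa\leq t'=\sigma'-m\kappa'$, with $\sigma,\sigma',i\in\{1,\dots,m\}$, then
\begin{equation}\label{bracket}
\langle t,t'\rangle_i=\kappa-\kappa'+[i>\sigma]-[i>\sigma'].
\end{equation}
Hence a sum $\sum_b\langle t_b,t'_b\rangle_i$ depends only on $i$ and on the contents of $(t_b)$ and $(t'_b)$.

\begin{stmt}{Lemma}
Let $(c_b)$ be a family of integers indexed by a finite totally ordered set. Consider the polynomial
\[
\sum_{(t_b)}q^{\sum_{a\prec b}\langle t_b,c_b\rangle_{t_a}},
\]
where $(t_b)$ runs over the families of a fixed content with $t_b\leq c_b$ for all $b$. It depends only on this content and on the content of $(c_b)$. In particular it does not depend on the order.
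\end{stmt}

\begin{pf}
We first exchange two consecutive indices $a\prec b$ in the order. Let $E$ be the set of integers congruent to $t_a$ or to $t_b$, and put
\[
l_a=\#(E\cap(t_a,c_a]),\qquad l_b=\#(E\cap(t_b,c_b]).
\]
The pair $\{a,b\}$ contributes $l_b$ to the exponent if $t_a\equiv t_b$. Otherwise the two residues alternate along $E$, and it contributes $\lceil l_b/2\rceil$. After the exchange, its contribution is the same function of $l_a$.

Move $t_a$ down and $t_b$ up by $l_b-l_a$ steps in $E$. The inequalities $t_a\leq c_a$ and $t_b\leq c_b$ still hold, and $l_a,l_b$ are interchanged. The two residues are either both kept or interchanged, and the two entries move by the same distance. So this operation is an involution which preserves $E$ and the content of $(t_a,t_b)$. Since $a$ and $b$ are consecutive, the total contribution of the other pairs depends on $(t_a,t_b)$ only through this content. The polynomial is therefore independent of the order.

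Finally, adding a multiple of $m$ to both $c_b$ and $t_b$ does not change the exponent. Two families $(c_b)$ of the same content differ by a permutation and by such shifts, of total sum zero.
\end{pf}

\Par\label{rules}
We now compare the ordering rules.

\begin{stmt}{Proposition}
Fix the content of each column. The distribution of $\inv$ over the periodic tableaux with these contents does not depend on the ordering rule. The same holds for the periodic tableaux of a given type and degree.
\end{stmt}

\begin{pf}
Along a row the intervals $(\tau(b),\tau^+(b)]$ are consecutive. So, for a box $a$ of column $j$, the number of inversions $(a,b,x)$ with $b$ in a later column is $\sum_b\langle\tau(b),m\rangle_{\tau(a)}$, where $b$ runs over column $j+1$. The sum of these numbers over all $a$ depends only on the contents.

Let $I_j$ be the number of inversions with both boxes in column $j$. It does not depend on the entries to the left of that column. Sum $q^{I_1+\dots+I_s}$ over the entries of the first column, the other entries being fixed. By Lemma \ref{column}, with $c_b=\tau^+(b)$, we obtain $q^{I_2+\dots+I_s}$ times a polynomial which depends only on the contents of the first two columns. Then sum over the second column, and so on. The resulting product does not involve the rule. The last assertion follows because the contents determine the type and the degree.
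\end{pf}

\Par\label{fresse}
Let $\tau$ be row-standard. The number $n_\inv(\tau)$ of \cite{F1} counts the pairs of boxes $(b,a)$ in the same column such that $\tau(b)<\tau(a)$ and one of the following holds:
\begin{itemize}
\item both boxes have a right neighbor, and $\tau(b^+)>\tau(a^+)$;
\item at least one of them has no right neighbor, and $b$ is below $a$.
\end{itemize}

\begin{stmt}{Proposition}
Order each column by decreasing values of $\tau^+$, the lower box coming first in case of equality. If $d=0$ and $\alpha=(1^n)$, then $\inv(\tau)+n_\inv(\tau)=\dim\F_u$.
\end{stmt}

\begin{pf}
The alternative above says exactly that $b\prec a$. It implies $\tau(a)\leq\tau^+(a)\leq\tau^+(b)$. Therefore $\inv(\tau)+n_\inv(\tau)$ counts the pairs $(a,b)$ with $\tau(b)<\tau(a)\leq\tau^+(b)$, where $b$ is in the column of $a$ or in a later one. For fixed $a$, a row contains at most one such $b$, and it contains one exactly when it has an entry smaller than $\tau(a)$ in the column of $a$. The total is $\sum_j\mu_j(\mu_j-1)/2$, which is $\dim\F_u$ by \cite[\S II.5.5]{Sp}.
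\end{pf}

\Par\label{attack}
Suppose that the rule is a row order. For a box $a$, let $A(a)$ be the set formed by the first box $b\succ a$ of each row which has one. Thus $b\in A(a)$ if and only if $a\prec b$ and either $b$ is in the first column or $b^-\preceq a$. The set $A(a)$ consists of the boxes following $a$ in its column, and of the boxes of the next column whose row does not come after the row of $a$. Consequently:

\medskip\noindent
$(*)$\quad {\em $A(a)$ is an initial segment of $\{b:b\succ a\}$. If $a^+$ exists, it is the last element of $A(a)$.}

\medskip\noindent
Summing (\ref{invdef}) along the rows and using (\ref{bracket}), we get
\begin{equation}\label{attackformula}
\inv(\tau)=\sum_a\sum_{b\in A(a)}\big(\kappa(b)+[\sigma(a)>\sigma(b)]\big).
\end{equation}

\Part{Construction of the cells}

\Par\label{general}
In this part we fix a row order, and a weakly increasing map $h:\Z\to\Z$ with $h(i+m)=h(i)+m$. The base field $\Bbbk$ is $\C$ or $\Fq$, and $\Oo=\Bbbk[[z]]$, $K=\Bbbk((z))$.

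Let $\F_{u,h}^{d,\alpha}$ be the set of periodic flags of type $\alpha$ and degree $d\in\Z$ such that
\[
uL_i\subset L_{h(i)}\ \mbox{ for all }i,\qquad e_b\in L_m\ \mbox{ whenever $b$ ends its row}.
\]
For $\tau:Y\to\Z$, we now put $\tau^+(b)=h(\tau(b^+))$, or $\tau^+(b)=m$ if $b$ ends its row. We call $\tau$ an {\em $h$-tableau} if $\tau\leq\tau^+$, and then we define $\inv(\tau)$ by (\ref{invdef}).

\begin{stmt}{Theorem}
Let $\tau:Y\to\Z$ have type $\alpha$ and degree $d$. The set $C(\tau)=\F_{u,h}^{d,\alpha}\cap U(K)L^\tau$ is nonempty if and only if $\tau$ is an $h$-tableau.

(a) Over $\C$, the nonempty $C(\tau)$ form a cell decomposition of the projective variety $\F_{u,h}^{d,\alpha}$, and $\dim C(\tau)=\inv(\tau)$.

(b) Over $\Fq$, each nonempty $C(\tau)$ has $q^{\inv(\tau)}$ elements.
\end{stmt}

If $h$ is the identity, then $\F_{u,h}^{d,\alpha}=\F_u^{d,\alpha}$. So Theorem \ref{main} follows from this theorem and Proposition \ref{rules}. For $d=0$, other choices of $h$ give the nilpotent Hessenberg varieties and the Spaltenstein varieties.

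The proof adds one box at a time. Lifting submodules along an exact sequence is a standard method for quiver Grassmannians (see \cite{CEFR}). What has to be shown here is that both the obstruction to lifting and the dimension of the space of lifts can be read from the tableau.

\subsubsection*{Proof of Theorem \ref{general}}

\Par\label{modules}
We regard a periodic flag $L$ in a $K$-vector space $W$ as a $\Z/m$-graded module over $\Bbbk[[\pi]]$, where $\pi$ has degree $1$. The module is $L_0\oplus\dots\oplus L_{m-1}$, and $\pi$ acts by the inclusions $L_i\to L_{i+1}$ for $i<m-1$ and by $z:L_{m-1}\to L_0$. Thus $\pi^m=z$. We identify $L_{i+m}$ with $L_i$ by means of $z$. The quotients $W/L=(W/L_i)_i$, and $L/L'$ for $L'\subset L$, are graded modules in the same way. All homomorphisms preserve the grading.

A periodic flag in the line $K$ is determined by the least $t$ such that $1\in L_t$. We call $t$ its {\em entry} and denote the flag by $L^t$. We have $L^{t'}\subset L^t$ if and only if $t\leq t'$, and then
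\begin{equation}\label{rankone}
\dim(L^t/L^{t'})_{i-1}=\langle t,t'\rangle_i.
\end{equation}

\begin{stmt}{Lemma}
The graded module $K/L^t$ is injective. For every graded module $Q$ of finite length, $\dim\Hom(Q,K/L^t)=\dim Q_{t-1}$.
\end{stmt}

\begin{pf}
The module $K/L^t$ is divisible, hence injective over $\Bbbk[[\pi]]$. The degree zero component of an extension of a graded homomorphism is again an extension, so it is injective as a graded module. The kernel of $\pi$ in degree $i$ is $L^t_{i+1}/L^t_i$, which is a line if $i\equiv t-1$ and is zero otherwise. This gives the formula for simple $Q$, and both sides are additive in exact sequences.
\end{pf}

\Par\label{invariants}
Let $W_{\prec b}$ and $W_{\preceq b}$ be the $K$-spans of the vectors $e_a$ with $a\prec b$ and $a\preceq b$ respectively. For a periodic flag $L$, the quotient
\[
\gr_bL=(L\cap W_{\preceq b})/(L\cap W_{\prec b})
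\]
is a periodic flag in $Ke_b$. Let $\tau_L(b)$ be its entry. By additivity, $L$ and $\tau_L$ have the same type and degree.

The orbit $U(K)L^\tau$ is the set of flags with $\tau_L=\tau$. Indeed $U(K)$ preserves $\tau_L$. Conversely, if $\tau_L=\tau$, we can choose $\gamma\in U(K)$ with $\gamma e_b\in L_{\tau(b)}$ for all $b$. Then $\gamma L^\tau\subset L$, and equality holds because both flags have the same $\gr_b$.

Define $c:Y\to\Z$ by $c(b)=m$ at the end of each row and $c(b^-)=h(c(b))$, and put $\Xi=L^c$. If $uL_i\subset L_{h(i)}$ for all $i$, then the second condition in the definition of $\F_{u,h}^{d,\alpha}$ is equivalent to $\Xi\subset L$. The dimensions of the $L_i/\Xi_i$ are fixed by $\alpha$ and $d$. Hence, over $\C$, the set $\F_{u,h}^{d,\alpha}$ is a closed subvariety of a product of Grassmannians.

On this variety the functions
\[
L\mapsto\dim\,(L_i\cap W_{\preceq b})/(\Xi_i\cap W_{\preceq b})\qquad(0\leq i<m,\ b\in Y)
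\]
are upper semicontinuous. Knowing their values is equivalent to knowing $\tau_L$. So the nonempty $C(\tau)$ are locally closed and finite in number. If we list them by decreasing values of the sum of these functions, every initial union is closed. It remains to describe each $C(\tau)$.

\Par\label{lifting}
For a box $a$, let $W^a=V((z))/W_{\prec a}$, with basis $(e_b)_{b\succeq a}$. The map $u$ acts on $W^a$. Call a periodic flag $L$ in $W^a$ {\em admissible} if it contains the image of $\Xi$ and satisfies $uL_i\subset L_{h(i)}$ for all $i$. Its entries $\tau_L(b)$ are defined for $b\succeq a$.

Write $W^a=W'\oplus W''$, where $W'=Ke_a$ and $W''$ is spanned by the $e_b$ with $b\succ a$. We identify $W''$ with $W^a/W'$, which is the space attached to the next box, or zero if $a$ is the last box. The image in $W''$ of an admissible flag is admissible, and it has the same entries at the boxes $b\succ a$.

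\begin{stmt}{Lemma}
Let $L''$ be an admissible flag in $W''$ whose entries satisfy $\tau(b)\leq\tau^+(b)$ for all $b\succ a$. Let $t\in\Z$. There is an admissible flag in $W^a$ with image $L''$ and entry $t$ at $a$ if and only if $t\leq\tau^+(a)$. In that case, these flags form an affine space of dimension
\[\sum_{b\succ a}\langle\tau(b),\tau^+(b)\rangle_t.\]
\end{stmt}

\begin{pf}
Identify $W'$ with $K$, and write the image of $\Xi$ as $L^{c(a)}\oplus\Xi''$. The inequality $t\leq c(a)$ is necessary for admissibility. It also follows from $t\leq\tau^+(a)$, because $\tau(b)\leq c(b)$ for $b\succ a$. So we may assume that $t\leq c(a)$.

In $W^a$ we have $ue_a=0$ and
\[
ux=\theta(x)e_a+\bar ux\qquad(x\in W''),
\]
where $\bar u$ is the induced endomorphism of $W''$, and $\theta$ is the coordinate along $e_{a^+}$, or zero if $a$ ends its row. The kernel of $\bar u$ is spanned by the $e_b$ with $b\in A(a)$.

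Let $g(j)=\max\{i:h(i)\leq j\}$, so that $h(i)\leq j$ if and only if $i\leq g(j)$. The conditions $uL_i\subset L_{h(i)}$ are equivalent to the conditions $uL_{g(j)}\subset L_j$. Define periodic flags $\Theta\subset M$ in $W''$ by
\[
\Theta_j=\Xi''_{g(j)},\qquad M_j=L''_{g(j)}.
\]
Their entries at $b$ are $h(c(b))$ and $h(\tau(b))$ respectively, and $\bar u$ is a homomorphism from $M$ to $L''$. The flags $\Theta$ and $\Xi''$ are direct sums of flags in the lines $Ke_b$, and $h(c(b))=c(b^-)$ whenever $b^-$ exists. Hence
\begin{equation}\label{preimage}
\bar u^{-1}(\Xi''_j)=\Theta_j+\ker\bar u,\qquad \theta(\Theta_j)\subset L^{c(a)}_j\subset L^t_j.
\end{equation}

The periodic flags $L$ with $L\cap W'=L^t$ and image $L''$ correspond to the homomorphisms $\varphi:L''\to K/L^t$, by
\[
L_j=\{ye_a+x:\ x\in L''_j,\ y+L^t_j=\varphi_j(x)\}.
\]
Such a flag is admissible if and only if
\begin{equation}\label{equations}
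\varphi=0\ \mbox{ on }\Xi'',\qquad \varphi\circ\bar u=\theta\bmod L^t\ \mbox{ on }M.
\end{equation}
These equations prescribe $\varphi$ on the submodule $\Xi''+\bar uM$ of $L''$. They are consistent there if and only if $\theta(x)\in L^t_j$ for every $x\in M_j$ such that $\bar ux\in\Xi''_j$. By (\ref{preimage}), these $x$ form the space $\Theta_j+(M_j\cap\ker\bar u)$, and the condition reduces to
\[\theta(M\cap\ker\bar u)\subset L^t.\]
If $a$ ends its row this always holds, and $\tau^+(a)=c(a)$. Otherwise $(*)$ shows that $\theta(M\cap\ker\bar u)=\gr_{a^+}M$, which has entry $h(\tau(a^+))=\tau^+(a)$. In both cases the equations are consistent exactly when $t\leq\tau^+(a)$.

Suppose that they are consistent. By Lemma \ref{modules}, the prescribed map extends to $L''$, and the solutions of (\ref{equations}) form an affine space of dimension $\dim Q_{t-1}$, where $Q=L''/(\Xi''+\bar uM)$. By (\ref{preimage}) there is an exact sequence
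\[
0\to M/(\Theta+M\cap\ker\bar u)\stackrel{\bar u}{\longrightarrow}L''/\Xi''\to Q\to0.
\]
The middle term has a filtration with quotients $L^{\tau(b)}/L^{c(b)}$, for $b\succ a$. By $(*)$, the first term has a filtration with quotients $\gr_{b'}M/\gr_{b'}\Theta$, for $b'\succ a$ not in $A(a)$. These $b'$ are the right neighbors $b^+$ of the boxes $b\succ a$, and the corresponding quotient is $L^{\tau^+(b)}/L^{c(b)}$. If $b$ ends its row, this last module is zero. So (\ref{rankone}) gives
\[
\dim Q_{t-1}=\sum_{b\succ a}\big(\langle\tau(b),c(b)\rangle_t-\langle\tau^+(b),c(b)\rangle_t\big)=\sum_{b\succ a}\langle\tau(b),\tau^+(b)\rangle_t,
\]
as claimed.
\end{pf}

\Par
Let $C^a$ be the set of admissible flags in $W^a$ with entries $\tau(b)$ for $b\succeq a$. For the first box, $C^a=C(\tau)$. Apply Lemma \ref{lifting} with $t=\tau(a)$, from the last box to the first. We find that $C(\tau)$ is nonempty exactly when $\tau$ is an $h$-tableau, and we obtain (b).

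Now let $\Bbbk=\C$ and let $\tau$ be an $h$-tableau. Let $C''$ be the set attached to the box following $a$, or a point if there is none. Assume by induction that $C''$ is an affine space.

By periodicity only finitely many of the lattices $L_j$ need to be considered. They lie between two fixed coordinate lattices, so we may view them as subspaces of a finite dimensional space $F'\oplus F''$. The subspaces of given dimension which meet $F'$ in a given dimension form the total space of a vector bundle over a product of two Grassmannians, with fiber $\Hom_\C(S'',F'/S')$ over $(S',S'')$.

Thus the linear maps $\varphi_j$ embed $C^a$ in a vector bundle over $C''$. The image is defined by (\ref{equations}) and by the requirement that $\varphi$ be a homomorphism. These are affine-linear equations with coefficients regular on $C''$. By Lemma \ref{lifting} they have solutions in every fiber, and their rank is constant. Hence $C^a\to C''$ is a torsor under a vector bundle. The torsor is trivial because $C''$ is affine, and the bundle is trivial by the Quillen--Suslin theorem. So $C^a$ is an affine space. Adding the dimensions of the fibers gives (\ref{invdef}). Together with \ref{invariants}, this proves (a), and Theorems \ref{general} and \ref{main} follow.\hfill$\square$

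\Part{Betti numbers and Macdonald polynomials}

\Par\label{series}
From now on $h$ is the identity. If a projective variety has a cell decomposition, the classes of the closures of the cells form a basis of its integral homology \cite[\S1]{DLP}. This gives Corollary \ref{main}. Put
\[
\chi^{d,\alpha}(q)=\sum_i\mathrm{rank}\,H_{2i}(\F_u^{d,\alpha},\Z)\,q^i.
\]

Use the row order from top to bottom. For the box $b$ in row $p$ and column $j$, let $\col(b)=j$ and let $\pos(b)=\mu_1+\dots+\mu_{j-1}+p$ be its position for $\prec$. For an arbitrary filling $\sigma:Y\to\{1,\dots,m\}$, let $D(\sigma)$ be the set of boxes $a$ such that $a^+$ exists and $\sigma(a)>\sigma(a^+)$. Put
\begin{align*}
I(\sigma)&=\#\{(a,b):\ b\in A(a),\ b\neq a^+,\ \sigma(a)>\sigma(b)\}+\sum_{a\in D(\sigma)}\pos(a),\\
J(\sigma)&=\sum_{a\in D(\sigma)}\col(a).
\end{align*}

\begin{stmt}{Proposition}
With $\sigma$ running over all the fillings of type $\alpha$, we have
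\[
\sum_{d\geq0}\chi^{d,\alpha}(q)\,t^d=\frac{\sum_\sigma q^{I(\sigma)}t^{J(\sigma)}}{\prod_{b\in Y}\big(1-q^{\pos(b)-1}t^{\col(b)}\big)}.
\]
\end{stmt}

\begin{pf}
Let $\delta(b)=\kappa(b)-\kappa(b^+)$, or $\delta(b)=\kappa(b)$ if $b$ ends its row. Then $\tau=\sigma-m\kappa$ is a periodic tableau if and only if $\delta(b)\geq[b\in D(\sigma)]$ for all $b$. Its degree is $\sum_b\col(b)\delta(b)$.

The number of boxes $a$ with $b\in A(a)$ is $\pos(b)-\pos(b^-)$, or $\pos(b)-1$ in the first column. So the terms $\kappa(b)$ in (\ref{attackformula}) add up to $\sum_b(\pos(b)-1)\delta(b)$. For fixed $\sigma$, the smallest $\delta$ gives $I(\sigma)$ inversions and degree $J(\sigma)$. Summing over all $\delta$ gives the denominator.
\end{pf}

\noindent{\em Examples.} For $m=1$ the numerator is $1$. For $\lambda=(2,1)$ and $\alpha=(1,1,1)$ the series is
\[
\frac{1+2q+(2q^2+q^3)t}{(1-t)(1-qt)(1-q^2t^2)}=(1+2q)+(1+3q+4q^2+q^3)\,t+\cdots.
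\]
The coefficient of $t$ can be checked directly. In degree $1$, the lattice $L_3$ is determined by a line of $\ker u$. Over the line $\mathrm{Im}\,u$ the fiber is the flag variety of $\C^3$, and over the other lines it is $\F_u$. This gives $(1+2q+2q^2+q^3)+q(1+2q)$.

\Par\label{rectangle}
We recall the formula of \cite{HHL}. Draw the diagram of $\mu$ in the French way, with the longest row at the bottom. The arm of a cell is the number of cells to its right, and its leg is the number of cells above it. Read the rows from top to bottom, each from left to right. Two cells attack each other if they are in the same row, or if they are in consecutive rows and the upper one is strictly to the right of the lower one.

A descent of a filling $\rho$ is a cell whose entry is larger than the entry just below. Let $\mathrm{maj}(\rho)$ be the sum of $\leg+1$ over the descents. Let $\inv_{\rm H}(\rho)$ be the number of attacking pairs in which the larger entry is read first, minus the sum of the arms of the descents. By \cite[Theorem 2.2]{HHL}, the modified Macdonald polynomial is the symmetric polynomial
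\begin{equation}\label{HHLformula}
\tilde H_\mu(x_1,\dots,x_m;q,t)=\sum_\rho q^{\inv_{\rm H}(\rho)}\,t^{\mathrm{maj}(\rho)}\prod_{i}x_i^{\#\rho^{-1}(i)},
\end{equation}
where $\rho$ runs over all fillings by $1,\dots,m$.

\begin{stmt}{Corollary}
If $u$ has $r$ Jordan blocks, all of size $s$, so that $\mu=(r^s)$, then
\[
\sum_{d,\alpha}\chi^{d,\alpha}(q)\,t^dx^\alpha=\frac{\tilde H_\mu(x_1,\dots,x_m;q,q^rt)}{\prod_{p=1}^r\prod_{j=1}^s\big(1-q^{rj-p}t^j\big)}.
\]
\end{stmt}

\begin{pf}
Send the box $a$ in row $p$ and column $j$ of $Y$ to the $p$-th cell of the $j$-th row from the top of the French diagram. Then $\prec$ becomes the reading order, the pairs counted in $I(\sigma)$ become the attacking pairs whose larger entry is read first, and $D(\sigma)$ becomes the set of descents. The cell of $a$ has arm $r-p$ and leg $j-1$, and $q^{\pos(a)}t^{\col(a)}=q^{-(r-p)}(q^rt)^j$. Now compare Proposition \ref{series} with (\ref{HHLformula}).
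\end{pf}

\Par\label{masses}
We return to arbitrary $Y$. In this paragraph and the next, the base field is $\Fq$. Fix a row order. Let $Z$ be the centralizer of $u$ in $U(K)$, with the Haar measure for which $Z\cap U(\Oo)$ has volume $1$. For a map $\tau:Y\to\Z$ with weakly increasing rows, let $S(\tau)$ be the set of $u$-stable flags in $U(K)L^\tau$. By Theorem \ref{general}, applied after multiplying by a power of $z$, these sets partition the affine Springer fiber. They are stable under $Z$, and we put
\[
\mass(\tau)=\sum_{L\in Z\backslash S(\tau)}\frac1{\vol(Z_L)},
\]
where $Z_L$ is the stabilizer of $L$.

\begin{stmt}{Proposition}
The group $Z$ has finitely many orbits in $S(\tau)$, and $\mass(\tau)=q^{e(\tau)}$, where
\[
e(\tau)=\sum_a\sum_{b\in A(a)}\big(\kappa(b)-\kappa(a)+[\sigma(a)>\sigma(b)]\big).
\]
\end{stmt}

\begin{pf}
Multiplying the flags by $z^{-1}$ adds $1$ to every $\kappa(b)$ and changes neither side. So we may assume that $\tau$ is a periodic tableau.

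Let $b_1,\dots,b_r$ be the ends of the rows. The space $W_{\prec b_p}$ is killed by $u^{\lambda_p}$, and $u$ maps $W_{\prec b}$ into $W_{\prec b^-}$ whenever $b^-$ exists. It follows that $\gamma\mapsto(\gamma e_{b_p}-e_{b_p})_p$ is a bijection from $Z$ to $\bigoplus_pW_{\prec b_p}$. Left and right translations become affine maps with unipotent linear part. So the measure of $Z$ is the additive Haar measure which gives volume $1$ to the integral points.

Fix $L\in S(\tau)$. Since $L_m$ is $u$-stable, the flag $\gamma^{-1}L$ lies in $C(\tau)$ if and only if $\gamma e_{b_p}\in L_m$ for all $p$. As $\tau(b_p)\leq m$, the vectors $y\in W_{\prec b_p}$ with $e_{b_p}+y\in L_m$ form a coset of $L_m\cap W_{\prec b_p}$. Its volume is $\prod_{a\prec b_p}q^{\kappa(a)}$. The number of $p$ with $a\prec b_p$ is $\#A(a)$. Hence
\[
v:=\vol\{\gamma\in Z:\gamma^{-1}L\in C(\tau)\}=q^{\sum_a\#A(a)\,\kappa(a)},
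\]
which does not depend on $L$.

The subgroup $Z_L$ is open, and the orbit of $L$ meets $C(\tau)$ in $v/\vol(Z_L)\geq1$ points. By Theorem \ref{general}\,(b), there are finitely many orbits and $v\cdot\mass(\tau)=q^{\inv(\tau)}$. We conclude by (\ref{attackformula}).
\end{pf}

\Par\label{hhl}
Multiplying the Jordan blocks by powers of $z$ defines an action of $\Z^r$ which permutes the sets $S(\tau)$. Each orbit of this action contains exactly one $S(\tau)$ for which the first column of $\tau$ has its entries in $\{1,\dots,m\}$. We call such $\tau$ {\em normalized}, and put $|\tau|=-\sum_b\kappa(b)$.

Now use the row order from bottom to top. Identify the box in row $p$ and column $j$ of $Y$ with the $p$-th cell of the $j$-th row from the bottom of the French diagram of $\mu$. Thus $\arm(b)$ counts the boxes of $Y$ below $b$, and $\leg(b)$ counts those to its right. Let $Y'$ be $Y$ without its first column.

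\begin{stmt}{Theorem}
The normalized $\tau$ are in bijection with the pairs $(\rho,\nu)$, where $\rho=m+1-\sigma$ is an arbitrary filling by $1,\dots,m$ and $\nu$ is an arbitrary map from $Y'$ to $\Z_{\geq0}$, in such a way that
\[
\mass(\tau)\,t^{|\tau|}=q^{\inv_{\rm H}(\rho)}\,t^{\mathrm{maj}(\rho)}\prod_{b\in Y'}\big(q^{-\arm(b)-1}t^{\leg(b)+1}\big)^{\nu(b)}.
\]
Consequently
\[
\sum_{\tau\ \mathrm{normalized}}\mass(\tau)\,t^{|\tau|}\prod_{b\in Y}x_{\sigma(b)}=\frac{\tilde H_\mu(x_1,\dots,x_m;q,t)}{\prod_{b\in Y'}\big(1-q^{-\arm(b)-1}t^{\leg(b)+1}\big)}.
\]
\end{stmt}

\begin{pf}
The order $\prec$ is now the reverse of the reading order. The pairs $(a,b)$ with $b\in A(a)$ and $b\neq a^+$ are the attacking pairs, and $\sigma(a)>\sigma(b)$ means that the larger entry of $\rho$ is read first. A box $b\in Y'$ is a descent of $\rho$ if and only if $\sigma(b^-)>\sigma(b)$.

For $b\in Y'$ put $\varepsilon(b)=\kappa(b^-)-\kappa(b)$ and $\nu(b)=\varepsilon(b)-[b\mbox{ is a descent}]$. The rows of $\tau$ weakly increase if and only if $\nu\geq0$. Since $\kappa$ vanishes on the first column, this gives the bijection, and
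\[|\tau|=\sum_{b\in Y'}(\leg(b)+1)\,\varepsilon(b).\]

Let $b\in Y'$ lie in row $p$. It belongs to $A(a)$ for $p+\arm(b)$ boxes $a$. The set $A(b)$ has $p-1$ elements in the column of $b$. In the next column it has $\arm(b^+)+1$ elements if $b^+$ exists, and none otherwise. Comparing the coefficients of each $\kappa(b)$, we get
\[
\sum_a\sum_{b\in A(a)}\big(\kappa(b)-\kappa(a)\big)=-\sum_{b\in Y'}(\arm(b)+1)\,\varepsilon(b).
\]
The remaining terms of $e(\tau)$ count the descents, and the attacking pairs whose larger entry is read first. Hence
\[e(\tau)=\inv_{\rm H}(\rho)-\sum_{b\in Y'}(\arm(b)+1)\,\nu(b).\]
The first formula follows from Proposition \ref{masses}. The second follows from (\ref{HHLformula}) and the symmetry of $\tilde H_\mu$.
\end{pf}

\Par\label{whole}
We finally consider the whole affine Springer fiber, over $\C$. The next argument does not use the cells and applies in every type. Let $G$ be a connected reductive group with Lie algebra $\mathfrak g$, let $P\subset G(K)$ be a parahoric subgroup, and let $\Fl=G(K)/P$. For $x\in\Fl$, let $\mathfrak p_x\subset\mathfrak g(K)$ be the Lie algebra of its stabilizer. For $u\in\mathfrak g(K)$ and $X\subset\Fl$, put $X_u=\{x\in X:u\in\mathfrak p_x\}$. The homology of $\Fl$ or $\Fl_u$ is the direct limit of the homology of its projective subvarieties.

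\begin{stmt}{Theorem}
If $u\in\mathfrak g(K)$ is nilpotent, the inclusion induces an isomorphism $H_*(\Fl_u,\Z)\to H_*(\Fl,\Z)$.
\end{stmt}

\begin{pf}
Let $X\subset\Fl$ be a projective subvariety. Choose $k$ such that $z^k\mathfrak g(\Oo)\subset\mathfrak p_x$ for all $x\in X$. For $\xi\in\C$ put $\gamma_\xi=\exp(\xi z^{-k}u)\in G(K)$. All the translates $\gamma_\xi X$ lie in one projective subvariety $X'$.

The orbit map $\xi\mapsto\gamma_\xi G(\Oo)$ to the affine Grassmannian extends to the projective line. Its value at infinity is fixed by every $\gamma_\xi$. So the Lie algebra $\Lambda$ of the stabilizer of this point contains $z^{-k}u$. The lattice $\Lambda$ is the limit of $\mathrm{Ad}(\gamma_\xi)\mathfrak g(\Oo)$ as $\xi\to\infty$.

Suppose that $x_i\in X$, that $\xi_i\to\infty$, and that $\gamma_{\xi_i}x_i$ converges to $y\in X'$. The inclusions $z^k\mathrm{Ad}(\gamma_{\xi_i})\mathfrak g(\Oo)\subset\mathfrak p_{\gamma_{\xi_i}x_i}$ pass to the limit and give $u\in z^k\Lambda\subset\mathfrak p_y$. So $y\in X'_u$.

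Since $X'$ is compact, it follows that $(x,\xi)\mapsto\gamma_\xi x$ extends to a continuous map $X\times[0,\infty]\to X'/X'_u$ which sends $X\times\{\infty\}$ to the base point. It also sends $X_u\times[0,\infty]$ to the base point, because $\gamma_\xi$ centralizes $u$. Thus the map of pointed spaces $X/X_u\to X'/X'_u$ is null-homotopic. Pairs of projective varieties can be triangulated, so the map $H_*(X,X_u)\to H_*(X',X'_u)$ is zero. Taking the limit over $X$ gives $H_*(\Fl,\Fl_u)=0$.
\end{pf}

\Par\label{stable}
Return to $GL(V)$, and let $\Fl^{d,\alpha}$ be the ind-variety of all periodic flags of type $\alpha$ and degree $d$.

\begin{stmt}{Corollary}
Fix $u$, $\alpha$ and $i$. For all large $d$, the map $H_i(\F_u^{d,\alpha},\Z)\to H_i(\Fl^{d,\alpha},\Z)$ is an isomorphism.
\end{stmt}

\begin{pf}
By the Schubert decomposition and Bott's formula \cite{Bo}, the homology of $\Fl^{d,\alpha}$ is free and even, with Poincar\'e series
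\[
B(q)=M_\alpha(q)\prod_{j=1}^{n-1}(1-q^j)^{-1}.
\]
Here $M_\alpha(q)$ is the $q$-multinomial coefficient, which counts the words of type $\alpha$ by their number of inversions. In particular each homology group is finitely generated. Theorem \ref{whole} and the exhaustion described in \ref{setting} then show that our map is surjective for large $d$. Its source is free, so it suffices to prove that $\chi^{d,\alpha}(q)\leq B(q)$ coefficientwise.

In Proposition \ref{series} the first box contributes the factor $1/(1-t)$. So $\chi^{d,\alpha}(q)$ is bounded by the value at $t=1$ of the rest of the series, which is
\[\sum_\sigma q^{I(\sigma)}\prod_{j=1}^{n-1}(1-q^j)^{-1}.\]
It remains to see that $\sum_\sigma q^{I(\sigma)}=M_\alpha(q)$. The statistic $I$ is a weighted inversion number of the kind studied by Kadell \cite{Ka}, and the identity follows from Foata's construction \cite{Fo}. For each letter $y$, that construction gives a permutation $f_y$ of the words of any given type, with the following property. For a nonempty word $w$ of length $\ell$, the word $f_y(w)y$ has $\ell$ more inversions than $w$ if the last letter of $w$ exceeds $y$, and as many inversions as $w$ otherwise.

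Read $\sigma$ as a word $\sigma_1\cdots\sigma_n$ in the order of \ref{series}, and build a new word in $n$ steps. At step $j$, let $b$ be the $j$-th box, and let $\ell=\pos(b^-)$, or $\ell=0$ in the first column. Apply $f_{\sigma_j}$ to the first $\ell$ letters of the current word, and append $\sigma_j$. The nonzero values of $\ell$ strictly increase with $j$, so before this step the letters in positions $\geq\ell$ are still the original ones. The number of inversions therefore increases by
\[\ell\,[\sigma_\ell>\sigma_j]+\#\{j':\ \ell<j'<j,\ \sigma_{j'}>\sigma_j\},\]
where the first term is zero if $\ell=0$. These increments add up to $I(\sigma)$. Each step can be reversed, so the construction is a bijection on the words of type $\alpha$.
\end{pf}

\end{document}
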